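\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\Ppoly}{\mathsf{P/poly}}
\newcommand{\PV}{\mathsf{PV}}
\newcommand{\Sot}{\mathsf{S}^1_2}
\newcommand{\Tot}{\mathsf{T}^1_2}
\newcommand{\V}{\mathsf{V}}
\newcommand{\True}{\mathsf{True}_\forall}
\newcommand{\Log}{\mathit{Log}_{>1}}
\newcommand{\Run}{\mathit{Run}}
\newcommand{\Acc}{\mathit{Acc}}
\newcommand{\Halt}{\mathit{Halt}}
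\newcommand{\q}[1]{\textup{``}\textit{#1}\textup{''}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\bf The consistency of circuit lower bounds\\ by direct diagonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Atserias and M\"uller that $\Sot$
is consistent with $\EXP\not\subseteq\Ppoly$, in both of their
formalizations. The proof uses neither G\"odel incompleteness nor the
theory $\V^1_2$. It diagonalizes against the polynomial-time student
provided by the classical witnessing theorem for $\Sot$. As a by-product,
the consistency persists when all true universal sentences are added.
\end{abstract}

\section{Introduction}

\noindent\textbf{Bounded arithmetic and circuit lower bounds.}
Buss' theory $\Sot$ \cite{buss} is a formal counterpart of reasoning with
polynomial-time concepts. If a conjecture of complexity theory is
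consistent with $\Sot$, then no reasoning of this kind refutes it. The
search for such consistency results is a main theme of \cite{krabook}.
For $\NP\not\subseteq\Ppoly$ the problem is open. This paper is about the
weaker conjecture $\EXP\not\subseteq\Ppoly$.

\bigskip\noindent\textbf{Known consistency results.}
Witnessing theorems have given conditional results for
$\NP\not\subseteq\Ppoly$ \cite{ck} and unconditional ones for
fixed-polynomial lower bounds \cite{ko,bko,ckko,jt}. Atserias, Buss and
M\"uller \cite{abm} derived the consistency of $\NEXP\not\subseteq\Ppoly$
with the two-sorted theory $\V^0_2$ from the unprovability of the
pigeonhole principle, and Thapen \cite{thapen} strengthened their result.

Atserias and M\"uller \cite{am} then reached deterministic exponential
time. For a universal exponential-time machine $M_1$ they consider two
sentences. The sentence $\alpha^c_{M_1}$ says that circuits of size $n^c$
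decide whether $M_1$ accepts. The sentence $\mu^c_{M_1}$, modeled on
Meyer's argument in \cite{kl}, says that such circuits describe the entire
computations of $M_1$. The first has set quantifiers, so it is considered
over the two-sorted version $\Sot(\alpha)$ of $\Sot$. Exact definitions
are in Section~\ref{sec:form}.

\begin{theorem}[{\cite[Theorem 1.2]{am}}]\label{thm:am}
Let $M_1$ be any universal explicit $\EXP$-machine.
\begin{enumerate}\itemsep=0pt
\item[(a)] $\Sot\cup\{\neg\mu^c_{M_1}\mid c\in\N\}$ is consistent.
\item[(b)] $\Sot(\alpha)\cup\{\neg\alpha^c_{M_1}\mid c\in\N\}$ is consistent.
\end{enumerate}
\end{theorem}

Their proof of (a) combines two deep results: Takeuti's separation of
$\V^1_2$ from $\Sot$ by a G\"odel-type consistency statement \cite{takeuti},
and the formalized witnessing theorem of Beckmann and Buss for $\V^1_2$
\cite{bb}. For (b) they also use formally verified model-checkers, a second
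verified universal machine, and a formalization of Meyer's argument
in $\Tot(\alpha)$.

\bigskip\noindent\textbf{Main contribution.}
We prove Theorem~\ref{thm:am} without any of these ingredients. Besides
textbook facts, we use only the Student--Teacher witnessing theorem for
$\Sot$ \cite{kra92,pud92}. The only machine to be verified inside the
theory is a step counter. Both parts come from one argument, which gives
somewhat more. Let $\True$ be the set of true universal sentences in the
language $\PV$ of polynomial-time functions.

\begin{theorem}\label{thm:main}
Let $M_1$ be any universal explicit $\EXP$-machine. Then the theory
$$
\Sot(\alpha)\ \cup\ \True\ \cup\
\{\neg\mu^c_{M_1}\wedge\neg\alpha^c_{M_1}\mid c\in\N\}
$$
is consistent.
\end{theorem}

\bigskip\noindent\textbf{Methods.}
Each of $\mu^c_{M_1}$ and $\alpha^c_{M_1}$ implies that computations of
every length exist. So it suffices to find one machine for which
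$\Sot(\alpha)$ does not prove this. A proof would yield a polynomial-time
\emph{student}. The student proposes circuits for the table of the
computation, is shown a local error in each wrong proposal, and succeeds
within polynomially many rounds. We build a machine that plays the teacher.
It computes the current proposal, behaves differently from what the
proposal predicts, and then searches for the resulting local error.

The difficulty is that this search becomes part of the computation, so the
next error may lie inside it. Checking the whole past in each round would
at least double the running time, and the number of rounds is an arbitrary
polynomial. We therefore cut time into blocks of equal length, and pass
from block to block only a counter and a short append-only log. The machine
can then reconstruct its own configuration at any earlier block boundary,
so it can locate a faulty block by binary search. It inspects that block
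one position at a time, spending a whole new block on each position. In
this way all rounds obey the same time bound.

Several of these ideas have precedents. Klivans, Kothari and Oliveira
\cite{kko} obtain hard functions by simulating a learner and contradicting
its hypotheses, and \cite{ckko} uses lower bounds against learners to prove
unprovability. There a counterexample is an input on which the hypothesis
is wrong; here it must be a local error in the teacher's own computation.
Binary search for a faulty step is familiar from refereed computation
\cite{crr}. The existence of computations is studied as an axiom in
\cite{thapen} and also drives the proof in \cite{am}. Using a circuit as an
induction formula is the idea behind ``simulating comprehension'' in
\cite{abm}.

\bigskip\noindent\textbf{Additional contributions.}
The model in Theorem~\ref{thm:main} satisfies every true $\forall\Pi^b_1$
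sentence, whereas the models in \cite{am} are found by violating a true
consistency statement. It also satisfies the almost-everywhere versions of
both lower bounds (Remark~\ref{rem:ae}). We do not reprove the conditional
and magnification results of \cite{am}.

\bigskip\noindent\textbf{Outline.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:clock}
verifies the step counter. Section~\ref{sec:form} derives the existence of
computations from either formalization. The diagonalization is in
Section~\ref{sec:cons}, and Section~\ref{sec:concl} discusses its limits.

\section{Preliminaries}\label{sec:prelim}

Our notation follows \cite{am}. For background see \cite{buss,krabook}.

\subsection{Bounded arithmetic}

We take $\Sot$ in the language $\PV$, and $\Sot(\alpha)$ in the language
$\PV(\alpha)$ of polynomial-time algorithms with sets as oracles. The
theory $\Sot(\alpha)$ has $\Sigma^b_1(\alpha)$-length-induction,
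extensionality, boundedness of sets, and comprehension below any bound for
formulas that are $\Delta^b_1(\alpha)$ provably without comprehension.

Set quantifiers are written $\exists_2$. The formula $n\in\Log$ says that
$n>1$ and $2^n$ exists, and $\langle x,y\rangle$ is Cantor's pairing. For a
circuit $C$ we write $C(\cdot)$ for the set of numbers it accepts. This set
is bounded, and it is empty if $C$ does not code a circuit. The circuit
$C_x$ is $C$ with its first argument fixed to $x$. We use three standard
facts \cite{buss,krabook}.
\begin{enumerate}\itemsep=0pt
\item[(F1)] $\Sot(\alpha)$ proves induction and bounded comprehension for
  quantifier-free $\PV(\alpha)$-formulas without set equalities.
\item[(F2)] A formula that is $\Delta^b_1$ in $\Sot$ is provably equivalent
  to a quantifier-free $\PV$-formula, and $\Sot$ proves that below any
  bound it is computed by a circuit.
\item[(F3)] Each $\PV$-function is computed by a polynomial-time Turing
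  machine whose correctness and time bound are provable in $\Sot$.
\end{enumerate}
The following observation also appears in \cite[Lemma 2.5]{am}.

\begin{lemma}\label{lem:sets}
Every model $N$ of $\Sot$ becomes a model of $\Sot(\alpha)$ if the set
variables range over the sets $C(\cdot)$ for $C\in N$.
\end{lemma}

\begin{proof}
Boundedness and extensionality are immediate. Replacing atoms $t\in X$ by
$C(t)=1$ turns $\Sigma^b_1(\alpha)$- and $\Pi^b_1(\alpha)$-formulas into
$\Sigma^b_1$- and $\Pi^b_1$-formulas with circuits as parameters. So
length-induction is inherited from $N$. As this holds for every $N$, the
replacement turns a $\Delta^b_1(\alpha)$-formula into a formula that is
$\Delta^b_1$ in $\Sot$. Now (F2) gives comprehension.
\end{proof}

We shall use the witnessing theorem of Kraj\'\i\v{c}ek \cite{kra92} and
Pudl\'ak \cite{pud92}; see \cite{jt} for a recent account.

\begin{theorem}\label{thm:wit}
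Let $E(x,D,v)$ be a quantifier-free $\PV$-formula and $u(x)$ a term. If
$$
\Sot\vdash\forall x\ \exists D\ \forall v{<}u(x)\ \neg E(x,D,v),
$$
then there are a polynomial-time function $\sigma$, the \emph{student}, and
a polynomial $R$ with the following property. For no $x\in\N$ are there
$v_0,\ldots,v_{R(|x|)-1}<u(x)$ such that
$$
E\big(x,\sigma(x,v_0,\ldots,v_{i-1}),v_i\big)
\quad\text{ for all } i<R(|x|).
$$
\end{theorem}

The same holds with $\Sot\cup\True$ in place of $\Sot$. Indeed, the
finitely many sentences of $\True$ used in a proof can be merged into one,
say $\forall y\,\varphi(y)$. Then $\Sot$ proves the displayed sentence for
$E(x,D,v)\wedge\varphi(D)$, and over $\N$ this formula is equivalent to $E$.

\subsection{Explicit machines}

Machines are deterministic multitape Turing machines. Heads start on cell
$0$, which marks the end of the tape, and a halting configuration is its
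own successor. If a machine has several input tapes, all of them receive
the same input.

Given a machine $Q$ and an input $x$, we read any set $Z$ as a
\emph{table}. Row $0$ is by convention the start configuration of $Q$ on
$x$. For $t>0$, row $t$ lists a state, a head position $\le t$ for each
tape, and for each $p$ the symbols in cell $p$ of the tapes. We fix an
obvious bitwise layout in which each of these items is read by a
$\PV(\alpha)$-function. Absent symbols are blank, and ill-formed items get
default values.

\begin{definition}
A pair $(t,p)$ is an \emph{error} of $Z$ if the state, the head positions
or the symbols in cell $p$ in row $t+1$ are not what the transition table
of $Q$ prescribes, given the state, the head positions, the scanned symbols
and cell $p$ in row $t$. The table is a \emph{run of length $\ell$} if it
has no error $(t,p)$ with $t<\ell$. We set
$$
\Run_Q(x,\ell)\ :=\ \exists_2Z\ \q{$Z$ is a run of $Q$ on $x$ of length $\ell$}.
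$$
\end{definition}

Being an error is a quantifier-free $\PV(\alpha)$-property. The ``partial
computations'' of \cite{am} are runs with a space bound, stored in a
different layout. Their successor function is the local update just
described. So $\Sot(\alpha)$ converts between the two layouts by (F1), and
we do not distinguish them.

A machine $M$ with one input tape is an \emph{explicit $\EXP$-machine} if
there is a term $t_M$ such that $\Sot(\alpha)$ proves that all runs of $M$
on $w$ take fewer than $t_M(w)$ steps before halting and stay below cell
$t_M(w)$. A \emph{halting computation} of $M$ on $w$ is then a run of
length $t_M(w)$. It is \emph{accepting} or \emph{rejecting} according to
its last state. The formulas $\Halt_M(w)$ and $\Acc_M(w)$ say that a
halting, respectively an accepting, computation of $M$ on $w$ exists.

\section{A formally verified clock}\label{sec:clock}

\begin{lemma}\label{lem:clock}
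For every machine $Q$ there is an explicit $\EXP$-machine $M$ such that
$\Sot(\alpha)$ proves that $\Acc_M(\langle x,\ell\rangle)$,
$\Halt_M(\langle x,\ell\rangle)$ and $\Run_Q(x,\ell)$ are
equivalent.\footnote{In \cite{am} it is suggested that machines mark the
cells they visit. Under that convention, apply the lemma to the marking
version of $Q$. Erasing the marks from one of its runs gives a run of $Q$,
which is all we need later.}
\end{lemma}

\begin{proof}
The machine $M$ has a work tape for each tape of $Q$, a counter tape and
scratch tapes, and it keeps a state of $Q$ in its own state. On input
$w=\langle x,\ell\rangle$ it first sets up the start configuration of $Q$
on $x$ and writes $\ell$ on the counter tape. By (F3) this is a verified
polynomial-time computation. Let $r=r(w)$ be its number of steps.

Then $M$ repeats the following \emph{pass}. It sweeps across the $|\ell|$
digits of the counter and back, subtracting $1$ and keeping leading zeros.
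In one more step it accepts if the counter was $0$, and otherwise performs
one step of $Q$. A pass takes exactly $\lambda:=2|\ell|+3$ steps, so $M$
accepts at time $\tau:=r+(\ell+1)\lambda$.

Call the \emph{control} of a configuration everything except the simulated
configuration of $Q$; up to time $r$, let it be the whole configuration.
The control occupies polynomially many cells and does not depend on what
$Q$ does. Its value at time $i$ is a $\PV$-function $\kappa(w,i)$. For
$i\le r$, simulate $i$ steps. For $i=r+j\lambda+d$ with $j\le\ell$ and
$d\le\lambda$, simulate $d$ steps of a pass that starts with counter
$\ell-j$. After time $\tau$ nothing changes. The theory $\Sot$ proves that
$\kappa(w,i+1)$ is the successor of $\kappa(w,i)$, since this concerns only
the setup or a single subtraction.

Argue in $\Sot(\alpha)$ and let $Y$ be a run of $M$ on $w$. Induction on
$i$, available by (F1), shows that the control in row $i$ is $\kappa(w,i)$.
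So $Y$ accepts at time $\tau$ if it is that long. Heads move at most one
cell per step. Hence $M$ is explicit, with any term $t_M(w)$ that provably
exceeds $\tau+1$, and its halting computations are accepting.

Suppose $Y$ is a halting computation. Its $Q$-part at time $r$ is the start
configuration of $Q$. Afterwards this part changes only in the last step of
a pass, as induction on time shows for the state, the heads and each cell
separately. So the $Q$-parts of the rows $r+j\lambda$ for $j\le\ell$ form a
run of $Q$ of length $\ell$.

Conversely, let $Z$ be a run of $Q$ on $x$ of length $\ell$. For
$i\le t_M(w)$ let row $i$ consist of $\kappa(w,i)$ and, if $i>r$, of row
$\min\{\lfloor(i-r)/\lambda\rfloor,\ell\}$ of $Z$. This table has no errors,
so it is an accepting computation of $M$. In both directions the new table
exists by comprehension.
\end{proof}

\section{Formalizations of circuit lower bounds}\label{sec:form}

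\begin{definition}[\cite{am}]
For an explicit $\EXP$-machine $M$ and $c\in\N$, let
\begin{align*}
\alpha^c_M&:=\forall n{\in}\Log\ \exists C{<}2^{n^c}\ \forall w{<}2^n\
  \big(C(w)=1\leftrightarrow\Acc_M(w)\big),\\
\mu^c_M&:=\forall n{\in}\Log\ \exists C{<}2^{n^c}\ \forall w{<}2^n\
  \q{$C_w(\cdot)$ is a halting computation of $M$ on $w$}.
\end{align*}
\end{definition}

\begin{definition}\label{def:univ}
An explicit $\EXP$-machine $M_1$ is \emph{universal} if for every explicit
$\EXP$-machine $M$, writing $w^*:=\langle M,w,t_M(w)\rangle$,
$$
\Sot(\alpha)\vdash\big(\Acc_{M_1}(w^*)\leftrightarrow\Acc_M(w)\big)\wedge
\big(\Halt_{M_1}(w^*)\to\Halt_M(w)\big).
$$
\end{definition}

In \cite{am}, Theorem~\ref{thm:am} is asserted for every $M_1$ that has,
for each $M$, provably correct $\Delta^b_1(\alpha)$-translations between
the accepting (rejecting) computations of $M$ on $w$ and those of $M_1$ on
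$w^*$. By comprehension, every such machine is universal in our sense. So
universality is the hypothesis of the theorem, and we use it only as such.
Remark~\ref{rem:concrete} gives a concrete machine for which no hypothesis
is needed.

\begin{lemma}\label{lem:runs}
Let $M_1$ be universal. For every machine $Q$ and every $c\in\N$,
$$
\Sot(\alpha)\vdash\ \mu^c_{M_1}\vee\alpha^c_{M_1}\ \to\
\forall x\,\forall\ell\ \Run_Q(x,\ell).
$$
\end{lemma}

\begin{proof}
Take $M$ from Lemma~\ref{lem:clock} and argue in $\Sot(\alpha)$. Given $x$
and $\ell$, put $w_j:=\langle x,j\rangle^*$ and choose $n\in\Log$ such that
$w_j<2^n$ for all $j\le\ell$.

Assume $\mu^c_{M_1}$ and let $C$ be its circuit for $n$. The set
$C_{w_\ell}(\cdot)$ exists by comprehension and witnesses
$\Halt_{M_1}(w_\ell)$. Hence $\Halt_M(\langle x,\ell\rangle)$, and so
$\Run_Q(x,\ell)$.

Assume $\alpha^c_{M_1}$ and let $C$ be its circuit for $n$. By universality
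and Lemma~\ref{lem:clock},
$$
C(w_j)=1\ \leftrightarrow\ \Run_Q(x,j)\qquad\text{for all }j\le\ell.
$$
The right side is trivial for $j=0$. It passes from $j$ to $j+1$, because
comprehension appends the prescribed next row to a run. The left side is
quantifier-free, so induction gives $\Run_Q(x,\ell)$.
\end{proof}

\section{Consistency}\label{sec:cons}

\subsection{Consistency from diagonalization}

The following lemma is a statement about the standard model, and no part of
its proof has to be formalized. We identify a circuit $D$ with the table
$D(\cdot)$. For $n=|x|$, we code a pair $(t,p)$ with $t,p<2^{6n}$ by $12n$
bits.

\begin{lemma}\label{lem:diag}
There is a machine $Q_0$ such that for every polynomial-time function
$\sigma$ and every polynomial $R$ there are an input $x$, of length $n$
say, and pairs $v_0,\ldots,v_{R(n)-1}$ of numbers below $2^{6n}$ such that
each $v_i$ is an error of $\sigma(x,v_0,\ldots,v_{i-1})$ as a table for
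$Q_0$ on $x$.
\end{lemma}

The main results follow at once.

\begin{proof}[Proof of Theorems~\ref{thm:am} and \ref{thm:main}]
Suppose that $\Sot(\alpha)\cup\True$ proves
$\forall x\forall\ell\,\Run_{Q_0}(x,\ell)$. By Lemma~\ref{lem:sets}, every
model of $\Sot\cup\True$ then satisfies
$$
\forall x\ \exists D\ \forall t,p{<}2^{6|x|}\
\q{$(t,p)$ is not an error of $D$ for $Q_0$ on $x$}.
$$
So $\Sot\cup\True$ proves this sentence. Theorem~\ref{thm:wit} gives
$\sigma$ and $R$ that contradict Lemma~\ref{lem:diag}.

Hence $\forall x\forall\ell\,\Run_{Q_0}(x,\ell)$ fails in some model of
$\Sot(\alpha)\cup\True$. By Lemma~\ref{lem:runs}, all $\mu^c_{M_1}$ and all
$\alpha^c_{M_1}$ fail there. This proves Theorem~\ref{thm:main}, which
contains both parts of Theorem~\ref{thm:am}.
\end{proof}

\subsection{The diagonal machine}

\noindent\textbf{Description of $Q_0$.}
The machine has two input tapes. For an input $x$ of length $n$ put
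$$
s:=2^n,\qquad b:=(2n+3)\,4^n.
$$
A \emph{log} is a list $H$ of entries $(m,v)$, where $m$ is a number, the
\emph{stamp}, and $v$ is a string. Let $\gamma(m,H)$ be the configuration
in which $Q_0$ is in its start state with all heads on cell $0$, one work
tape holds $m$, another holds $H$, and the remaining work tapes are blank.
The number $0$ and the empty log are written as empty strings, so
$\gamma(0,\emptyset)$ is the start configuration.

From $\gamma(m,H)$ the machine executes \emph{block $m$}, in which it does
two things in parallel.
\begin{itemize}\itemsep=0pt
\item[--] \emph{Work.} It parses $x$ as $1^j0e$ and simulates the machine
  with code $e$ on $(x,m,H)$. If the output is a nonempty string $v$, it
  appends $(m,v)$ to $H$. Then it increments $m$, erases its scratch tapes,
  returns these heads to cell $0$, and waits.
\item[--] \emph{Timing.} With the second input tape as a ruler, it
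  increments an $n$-digit counter in base $4$, whose digit $0$ is the
  blank. Each increment is a sweep of $2n+3$ steps. After exactly $b$ steps
  the counter has overflowed and is blank again, and $Q_0$ re-enters its
  start state.
\end{itemize}
We use the usual step-by-step simulation. For fixed $e$, its space and its
time per simulated step are polynomial in the length of $(x,m,H)$ and the
space used by $e$.

A block is \emph{regular} if the work takes fewer than $b$ steps and all
heads stay below cell $s$. A regular block leads from $\gamma(m,H)$ to
$\gamma(m+1,H')$ in exactly $b$ steps, where $H'$ is the updated log. The
behavior of other blocks does not matter. Write $H_{<k}$ for the list of
entries of $H$ with stamp below $k$. Since the log is only ever appended
to, we have:
\begin{enumerate}
\item[(A)] If the blocks before $m$ are regular and end with log $H$, then
  for every $k\le m$ the configuration of $Q_0$ at time $kb$ is
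  $\gamma(k,H_{<k})$.
\end{enumerate}

\noindent\textbf{Locating errors.}
Say that a circuit $D$ \emph{shows} a configuration at time $t$ if row $t$
of $D$ has the same state, the same head positions, and the same symbols in
all cells below $s$. Let
$$
W_k:=\{(t,p)\mid kb\le t<(k+1)b,\ p<s\},
$$
and number its elements $1,\ldots,bs$ lexicographically.
\begin{enumerate}
\item[(B)] Suppose blocks $0,\ldots,k$ are regular. If $D$ shows the true
  configuration of $Q_0$ at time $kb$ but not at time $(k+1)b$, then $W_k$
  contains an error of $D$.
\end{enumerate}
To see this, take $t$ with $kb\le t<(k+1)b$ such that $D$ shows the true
configuration at time $t$ but not at time $t+1$. The scanned cells lie
below $s$. So from row $t$ the transition table prescribes the true state,
the true head positions and the true contents of all cells $p<s$. Row $t+1$
deviates from one of these.

\begin{proof}[Proof of Lemma~\ref{lem:diag}]
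Let $\sigma$ and $R$ be given, and write $R$ for $R(n)$. We may assume
$R\ge1$.

\medskip\noindent\textbf{The teacher.}
We define a machine $e$ whose log will record, alternately, a bit and an
error. On input $(x,m,H)$ it proceeds as follows.
\begin{enumerate}\itemsep=0pt
\item Let $v_0,\ldots,v_{i-1}$ be the strings in the second, fourth,
  \ldots\ entries of $H$. Compute $D:=\sigma(x,v_0,\ldots,v_{i-1})$.
\item If $H$ has $2i$ entries, output the least bit $a$ such that $D$ does
  not show $\gamma\big(m+1,H^\frown(m,a)\big)$ at time $(m+1)b$.
\item If $H$ has $2i+1$ entries, let $m'$ be its last stamp. Call $k$
  \emph{good} if $D$ shows $\gamma(k,H_{<k})$ at time $kb$. By binary
  search between $0$ and $m'+1$, find a good $k\le m'$ such that $k+1$ is
  not good. If the $(m-m')$-th element of $W_k$ is an error of $D$, output
  it.
\end{enumerate}
If an instruction cannot be carried out, or the pair tested in step 3 is
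not an error, the output is empty. The definition of $e$ refers to $Q_0$
and $\sigma$, while $Q_0$ depends on neither $e$ nor $\sigma$.

\medskip\noindent\textbf{Time and space.}
Call $(m,H)$ \emph{small} if $m\le R(bs+1)$ and $H$ has at most $2R$
entries, each with a stamp below $m$ and a string of at most $12n$ bits.
For small $(m,H)$, the circuit $D$ and the configurations in steps 2 and 3
have size $n^{O(1)}$. The machine $e$ makes $O(n)$ tests of whether $D$
shows a given configuration, and each test goes through the $s$ cells one
at a time. So $e$ uses time $2^nn^{O(1)}$ and space $n^{O(1)}$, with
constants depending only on $\sigma$ and the polynomial $R$. The same
bounds hold for its simulation by $Q_0$.

Fix $x=1^j0e$ with $j$ so large that every block starting from a small
$(m,H)$ is regular, and that
$$
R\,(bs+1)\,b\ \le\ 2^{6n}.
$$
This is possible because the left side is $2^{5n}n^{O(1)}$.

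\medskip\noindent\textbf{The rounds.}
We show by induction on $i\le R$ that there is $m_i\le i(bs+1)$ such that
the blocks before $m_i$ are regular and produce a log with $2i$ entries,
recording $i$ bits and pairs $v_0,\ldots,v_{i-1}$ as required by the lemma.
For $i=0$ take $m_0=0$.

Let $i<R$ and $D:=\sigma(x,v_0,\ldots,v_{i-1})$. Block $m_i$ starts from a
small pair, so it is regular, and it executes step 2. The two
configurations considered there differ in a cell below $s$, so $D$ shows at
most one of them. Hence a bit is logged with stamp $m_i$, and $D$ does not
show the true configuration at time $(m_i+1)b$.

The following blocks execute step 3 with $m'=m_i$ until something is
logged. By (A), a number $k\le m_i+1$ is good exactly if $D$ shows the true
configuration at time $kb$. So $0$ is good, by our convention on row $0$,
and $m_i+1$ is not. Thus the binary search succeeds. It returns the same
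$k$ in each of these blocks, since $D$ and the log do not change. By (B),
$W_k$ contains an error of $D$.

The blocks $m_i+1,\ldots,m_i+bs$ test the elements of $W_k$ in turn, until
an error is found. Each of them starts from a small pair and so is regular.
Hence one of them logs an error $v_i=(t,p)$ of $D$. Here
$t<(m_i+1)b\le 2^{6n}$ and $p<s$. Let $m_{i+1}$ be the number of the next
block. Then $m_{i+1}\le m_i+bs+1$, which completes the induction. The case
$i=R$ is the lemma.
\end{proof}

\begin{remark}\label{rem:ae}
The proof of Lemma~\ref{lem:runs} needs just one sufficiently large $n$,
and it never uses the bound on $C$. So our model also refutes
$\mu^c_{M_1}$ and $\alpha^c_{M_1}$ when ``for all $n$'' is weakened to
``for arbitrarily large $n$''. For $\mu$ this recovers
\cite[Corollary 6.2]{am}.
\end{remark}

\begin{remark}\label{rem:concrete}
Theorem~\ref{thm:main} also holds for a concrete machine $M$ deciding an
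$\EXP$-complete problem, with no appeal to universality. Let $Q_0$ halt
when $e$ outputs a reserved string \emph{stop}; the teacher never does
this. In Lemma~\ref{lem:clock} for $Q=Q_0$, let $M$ finally accept if the
simulated state is not halting, and reject otherwise. Then $M$ decides
whether $Q_0$ on $x$ survives $\ell$ steps. This is $\EXP$-complete: build
an instance of a given problem into $e$, pad polynomially, and take
$\ell=b$.

The proof of Lemma~\ref{lem:clock} still shows that
$\Halt_M(\langle x,\ell\rangle)$ is equivalent to $\Run_{Q_0}(x,\ell)$.
Now $\Acc_M(\langle x,\ell\rangle)$ is equivalent to the existence of such
a run with a non-halting last state. Repeat the proof of
Lemma~\ref{lem:runs} with $M$ for $M_1$ and $w_j=\langle x,j\rangle$. The
only change is that the induction step may produce a halting state. In that
case, repeating the last row gives runs of all greater lengths.
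\end{remark}

\section{Conclusion}\label{sec:concl}

It is observed in \cite{am} that a proof by witnessing in the style of
\cite{ck} would require the open separation
$\EXP\not\subseteq\mathsf{P}^{\NP}_{\mathrm{tt}}$. That route replaces the
teacher by an $\NP$-oracle. By keeping the interaction we remain free to
choose the counterexamples, and no separation is needed.

Our teacher runs in polynomial space, but the polynomial depends on the
student. So the argument does not answer the question of \cite{am} whether
$\Sot$ is consistent with $\PSPACE\not\subseteq\Ppoly$. It also relies on
the polynomial bound on the number of rounds, which the witnessing theorems
for $\Tot$ do not provide.

\begin{question}
Does Theorem~\ref{thm:main} hold for $\Tot(\alpha)$ in place of
$\Sot(\alpha)$?
\end{question}

\end{document}
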